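\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathcal{P}}
\newcommand{\oq}{\mathcal{Q}}
\newcommand{\ot}{\mathcal{T}}
\newcommand{\oh}{\mathcal{H}}
\newcommand{\ol}{\mathcal{L}}
\newcommand{\hf}{\mathrm{H}}
\newcommand{\vp}{\mathrm{S}}
\newcommand{\cf}{\mathrm{C}}
\newcommand{\lf}{\mathrm{L}}
\newcommand{\sof}{\mathrm{W}}
\newcommand{\map}{\varphi}
\newcommand{\sr}{\mathfrak{w}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Convergent Interpolation and Szeg\H{o} Weights]{Convergent Interpolation to Cauchy Integrals over Analytic Arcs with Szeg\H{o} Weights}
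\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong asymptotics for multipoint Pad\'e approximants to the Cauchy transform of a complex measure on an analytic arc, assuming only that the measure satisfies Szeg\H{o}'s condition and that its argument lies at distance less than $\pi/2$ from a continuous function. The interpolation points are explicit and do not depend on the measure. For the full class of interpolation schemes of Baratchart and Yattselev \cite{BY10}, we show that Szeg\H{o}'s condition is not enough, and we find a logarithmic strengthening of it that is sufficient and of sharp order. In particular, their theorem on Jacobi-type weights holds for all exponents and all continuous non-vanishing densities, and we obtain the optimal rate for H\"older and Sobolev densities. With points adapted to the measure, convergence persists whenever the density is non-zero almost everywhere.
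\end{abstract}

\maketitle

\section{Introduction}

A diagonal multipoint Pad\'e approximant matches a holomorphic function at $2n+1$ points by a rational function of degree $n$ with free poles. When the function is the Cauchy transform of a measure, the denominator is an orthogonal polynomial with a varying weight, and convergence depends on the location of its zeros. For a positive measure on a segment and conjugate-symmetric points, the zeros lie on the segment and convergence is classical \cite{GL78}. The exact size of the error is then known under Szeg\H{o}'s condition alone \cite{CYL98,St00}; see \cite{DY26} for recent extensions. These results rest on an extremal property that is lost when the measure is complex.

On a segment, Magnus \cite{Mag87} proved that classical Pad\'e approximants converge locally uniformly if the weight is the product of an almost everywhere positive function and a continuous non-vanishing complex one. On other contours, the theory of Stahl \cite{St86} and of Gonchar and Rakhmanov \cite{GR87} gives convergence in capacity, while uniform convergence has required smooth densities. Analytic densities were treated by Aptekarev \cite{Ap02}. Baratchart and Yattselev \cite{BY09} showed that every analytic arc admits suitable interpolation schemes. They proved strong asymptotics for Dini-continuous densities with respect to the equilibrium measure, allowing finitely many zeros of small order.

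In \cite{BY10}, which is our starting point, the same authors considered the weights $(1-t)^\alpha(1+t)^\beta h(t)$. Their $\bar\partial$-Riemann-Hilbert analysis needs $h$ to have a H\"older or Sobolev smoothness that exceeds $1/2$ and grows with $\max\{|\alpha|,|\beta|\}$. It yields a relative error $O(n^{-a})$ with $a<1/2$. The method was later carried to systems of arcs \cite{Y18}, and it was sharpened for positive weights on the real line by Yattselev \cite{Y23} when $|\alpha|=|\beta|=1/2$ and by Trogdon \cite{Tr26}. For general exponents, \cite{Tr26} assumes $h\in\cf^{k,1}$ with $k\geq1$ and $k>2\max\{|\alpha|,|\beta|\}-1/2$, and reaches $O(n^{-1+\epsilon})$ for large $k$. The error is $O(1/n)$ for positive analytic $h$ on a segment \cite{KMVV04}.

The natural goal is Szeg\H{o}'s theorem itself on an analytic arc: strong asymptotics for every measure with continuous argument and integrable logarithm of the density. We prove this, even with singular parts and some discontinuities of the argument, for a class of schemes that we call regular and that exist on every analytic arc. For the larger class of schemes used in \cite{BY10} the statement turns out to be false, already for Markov functions. It becomes true under a logarithmic strengthening of Szeg\H{o}'s condition, whose order we show to be sharp. Jacobi-type weights with arbitrary exponents and merely continuous $h$ satisfy this condition. For $h$ of H\"older class $s\leq1$ the error is $O(n^{-s})$, which is optimal. Finally, we drop Szeg\H{o}'s condition and extend the convergence theorem of Magnus to all analytic arcs, using points adapted to the measure.

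As in \cite{BY09}, we lift the problem to a closed curve by the Joukovski map. We then treat the orthogonality relations as a Galerkin method in $\lf^2(|\mu|)$. The pattern of the argument comes from numerical analysis: an inf-sup inequality gives a nearly best approximation \cite{Bab71}, and duality squares the error. Its use here is close in spirit to \cite{Mag87}, and local sectoriality is a familiar hypothesis for Toeplitz operators \cite{BS06}. The main work is the inf-sup inequality. It is proved by testing a polynomial against its reflection in the arc, which is not a polynomial but can be corrected to one.

Section~\ref{sec:st} contains the statements. Section~\ref{sec:prelim} constructs regular schemes and collects facts on Szeg\H{o} functions. The inf-sup inequality is proved in Section~\ref{sec:stab} and the asymptotic formulae in Section~\ref{sec:asymp}. Sections~\ref{sec:jacobi}, \ref{sec:poles}, and~\ref{sec:adapted} deal with Jacobi-type weights, the counterexample, and measures outside the Szeg\H{o} class.

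\section{Statements of Results}
\label{sec:st}

Throughout, $\Delta=\Xi([-1,1])$, where $\Xi$ is holomorphic and univalent near $[-1,1]$ and $\Xi(\pm1)=\pm1$. Following \cite{BY10}, we put $D:=\overline\C\setminus\Delta$ and
\[
\sr(z):=\sqrt{z^2-1}, \quad \map:=z+\sr, \quad J(\zeta):=\frac{\zeta+1/\zeta}2, \quad d\omega(t):=\frac{i\,dt}{\pi\sr^+(t)}.
\]
Here $\sr$ is holomorphic off $\Delta$, $\sr(z)/z\to1$ at infinity, and the superscripts $\pm$ denote boundary values from the left and the right of $\Delta$, oriented from $-1$ to $1$. One has $\map^+\map^-=1$, and $\map$ maps $D$ conformally onto the exterior $\Omega$ of the analytic Jordan curve $\Gamma:=J^{-1}(\Delta)$. The map $\zeta\mapsto1/\zeta$ exchanges the two sides of $\Gamma$. We write
\[
\check F(\zeta):=F(1/\zeta)
\]
and call $F$ \emph{even} if $\check F=F$. Through $\zeta=\map(z)$, functions on $D$ are identified with functions on $\Omega$, and functions on $\Delta$ with even functions on $\Gamma$. A measure $\mu$ on $\Delta$ is lifted to $\Gamma$ by $\int Fd\mu:=\frac12\int_\Delta(F\circ\map^++F\circ\map^-)d\mu$. The lift of $\omega$ is $d\zeta/(2\pi i\zeta)$, with $\Gamma$ oriented counterclockwise.

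\subsection{Interpolation Schemes}

Given monic polynomials $v_n$ with $\deg(v_n)\leq2n$ and zeros in $D$, set
\begin{equation}
\label{eq:rn}
E_n(\zeta):=\zeta^n\prod_{v_n(e)=0}\left(1-\frac1{\map(e)\zeta}\right), \qquad r_n:=\frac{\check E_n}{E_n}=\zeta^{\deg(v_n)-2n}\prod_{v_n(e)=0}\frac{\zeta-\map(e)}{1-\map(e)\zeta}.
\end{equation}
Then $v_n$ is a constant multiple of $E_n\check E_n$, $r_n\check r_n=1$, and $r_n$ has $2n$ zeros in $\Omega$.

\begin{df}
We write $\{v_n\}\in\vp(\Delta)$ if the zeros of $v_n$ stay outside a fixed neighborhood of $\Delta$ and $r_n=O(1)$ uniformly on $\Gamma$. Such a scheme is \emph{regular} if the functions $\log|r_n^+|/\sr^+$ extend to a bounded family of holomorphic functions in some neighborhood of $\Delta$.
\end{df}

The class $\vp(\Delta)$ is that of \cite{BY10} without two requirements: that $r_n\to0$ in $D$, which is automatic, and that the counting measures of the zeros converge, which we do not need. When $\Delta=[-1,1]$, every conjugate-symmetric scheme separated from $\Delta$ is regular, because $|r_n^\pm|=1$. Schemes built from the parameterization go back to \cite[Thm.~1]{BY09}, and they can be made regular on every arc.

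\begin{thm}
\label{thm:scheme}
Let $\rho>1$ be close enough to $1$ and let $v_n$ have the zeros $\Xi(J(\rho e^{\pi ij/n}))$, $j=1,\ldots,2n$. Then $\{v_n\}$ is a regular scheme in $\vp(\Delta)$.
\end{thm}

\subsection{Multipoint Pad\'e Approximation}

For a finite complex Borel measure $\mu$ on $\Delta$, let $f_\mu(z):=\int d\mu(t)/(z-t)$. The $n$-th diagonal Pad\'e approximant associated with $\{v_n\}$ is the unique rational function $\Pi_n=p_n/q_n$, $\deg(p_n),\deg(q_n)\leq n$, $q_n\not\equiv0$, for which $(q_nf_\mu-p_n)/v_n$ is holomorphic in $D$ and is $O(z^{-n-1})$ at infinity. By Cauchy's formula, the possible denominators are exactly the non-zero solutions of degree at most $n$ of
\begin{equation}
\label{eq:ortho}
\int t^jq_n(t)\frac{d\mu(t)}{v_n(t)}=0, \quad j\in\{0,\ldots,n-1\},
\end{equation}
and
\begin{equation}
\label{eq:error}
(f_\mu-\Pi_n)(z)=\frac{v_n(z)}{q_n(z)}\int\frac{q_n(t)}{v_n(t)}\frac{d\mu(t)}{z-t}=\frac{v_n(z)}{q_n^2(z)}\int\frac{q_n^2(t)}{v_n(t)}\frac{d\mu(t)}{z-t}.
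\end{equation}
We write $d\mu=\dot\mu\,d\omega+d\mu_s$, where $\mu_s$ is singular with respect to arclength.

\begin{df}
The measure $\mu$ is \emph{locally sectorial} if $d\mu=e^{i(a_0+a_1)}d|\mu|$ with real functions $a_0,a_1$ such that $a_0$ is continuous on $\Delta$ and $\sup|a_1|<\pi/2$. It is a \emph{Szeg\H{o} measure} if, in addition, $\log|\dot\mu|\in\lf^1(|\omega|)$.
\end{df}

Since $\omega$ has a continuous argument, the density of a Szeg\H{o} measure has a logarithm $\theta$ whose imaginary part is at distance less than $\pi/2$ from a continuous function. It is unique up to a constant in $2\pi i\mathbb Z$, and it defines the geometric mean and the Szeg\H{o} function
\[
G_{\dot\mu}:=\exp\left\{\int\theta d\omega\right\}, \qquad S_{\dot\mu}(z):=\exp\left\{\frac12\int\left(\frac{\sr(z)}{z-t}-1\right)\theta(t)d\omega(t)\right\}.
\]
Two quantities govern the error terms. Let $\PP_N$ be the space of polynomials in $1/\zeta$ of degree at most $N$, and set
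\[
\epsilon_N(\mu):=\min_{p\in\PP_N}\|p-1/S_{\dot\mu}\|_{\lf^2(|\mu|)}, \qquad \Lambda_n(\zeta):=\frac1{2\pi i}\int_\Gamma\frac{r_nS_{\dot\mu}}{\check S_{\dot\mu}}(\tau)\frac{d\tau}{\tau-\zeta}, \quad \zeta\notin\Gamma.
\]
Here and below, $1/S_{\dot\mu}$ is taken to be zero on a set of zero length that carries $\mu_s$. We shall see that $\epsilon_N(\mu)\to0$ for every Szeg\H{o} measure. Our main result is as follows.

\begin{thm}
\label{thm:pade}
Let $\{v_n\}\in\vp(\Delta)$ and let $\mu$ be a Szeg\H{o} measure. Assume that either
\begin{itemize}
\item[(a)] $\{v_n\}$ is regular; or
\item[(b)] $d\mu=h\,d\sigma$, where $h$ is continuous and non-vanishing on $\Delta$ and $\sigma$ is a positive measure with $\epsilon_N^2(\sigma)=o(1/\log N)$.
\end{itemize}
Then, locally uniformly in $D$,
\begin{equation}
\label{eq:main}
(f_\mu-\Pi_n)\sr=\left[2G_{\dot\mu}+o(1)\right]S_{\dot\mu}^2r_n.
\end{equation}
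More precisely, for each closed set $\mathcal K\subset D$ there is $c>0$ such that, with $\delta_n:=\epsilon_{cn}(\mu)+e^{-cn}$, we have $\Lambda_n(\map^{\pm1})=O(\delta_n)$ and
\begin{equation}
\label{eq:main2}
(f_\mu-\Pi_n)\sr=2G_{\dot\mu}S_{\dot\mu}^2r_n\left[1+\Lambda_n(\map)-\Lambda_n(1/\map)+O(\delta_n^2)\right]
\end{equation}
uniformly on $\mathcal K$.
\end{thm}

Szeg\H{o}'s condition is needed to write \eqref{eq:main} at all. The inequality $\sup|a_1|<\pi/2$ cannot be relaxed to $\sup|a_1|\leq\pi/2$. Indeed, take $d\mu=t\,d\omega$ on $[-1,1]$ and $v_n\equiv1$, and let $T_k$ be the Chebyshev polynomials. Then $T_{2k+1}(t)/t$ is a denominator for both $n=2k$ and $n=2k+1$. Hence $\Pi_{2k}=\Pi_{2k+1}$, whereas $r_{2k}=\map^2r_{2k+1}$.

For Jacobi-type weights we obtain the following. Recall that $h\in\sof_p^{1-1/p}$ means that $(h(x)-h(y))/(x-y)$ belongs to $\lf^p(\Delta\times\Delta)$.

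\begin{thm}
\label{thm:jacobi}
Let $d\mu(t)=h(t)\prod_j|t-t_j|^{\alpha_j}|dt|$, where $t_j$ are finitely many distinct points of $\Delta$, $\alpha_j>-1$, and $h$ is continuous and non-vanishing. Then \eqref{eq:main} holds for every $\{v_n\}\in\vp(\Delta)$. Moreover, $o(1)=O(n^{-s})$ there if
\[
h\in\cf^{0,s},\quad s\in(0,1], \qquad \text{or} \qquad h\in\sof_p^{1-1/p},\quad p\in(2,\infty),\quad s=1-1/p.
\]
In none of these classes can the exponent $s$ be increased, and the order $1/n$ is attained with $h\equiv1$.
\end{thm}

On $\Delta$, the ratio of $(1-t)^\alpha(1+t)^\beta dt$ and $|1-t|^\alpha|1+t|^\beta|dt|$ is real analytic and non-vanishing. Thus Theorem~\ref{thm:jacobi} contains \cite[Thm.~2]{BY10}, removes every relation between $\alpha,\beta$ and the smoothness of $h$, and more than doubles the exponent in the error term.

The next theorem shows that the alternative in Theorem~\ref{thm:pade} cannot be removed, and that $o$ cannot be replaced by $O$ in (b).

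\begin{thm}
\label{thm:poles}
Let $\Delta=[-1,1]$. There exist a measure $d\mu=Wd\omega$ with $1/2\leq W\leq3/2$ and $\epsilon_N^2(\mu)=O(1/\log N)$, and a scheme $\{v_n\}\in\vp(\Delta)$ with $\deg(v_n)=o(n)$, such that every point of $\{|z|\geq2\}$ is a limit point of poles of the approximants $\Pi_n$.
\end{thm}

If one asks for convergence only, Szeg\H{o}'s condition can be dropped.

\begin{thm}
\label{thm:adapted}
Let $\mu$ be locally sectorial and $\dot\mu\neq0$ almost everywhere on $\Delta$. There is a scheme $\{v_n\}$, depending only on $\Delta$ and $|\mu|$ and with zeros in a compact subset of $\C\setminus\Delta$, for which $\Pi_n\to f_\mu$ geometrically fast on closed subsets of $D$.
\end{thm}

\subsection{Strong Asymptotics for non-Hermitian Orthogonal Polynomials}

Theorem~\ref{thm:pade} will be deduced from the behavior of the denominators.

\begin{thm}
\label{thm:sa}
Under the assumptions of Theorem~\ref{thm:pade}, $q_n$ has exact degree $n$ for all large $n$. Take it monic and set $F_n:=2^nq_n/E_n$. Then
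\begin{equation}
\label{eq:sa1}
F_nS_{\dot\mu}=1-\Lambda_n(\map)+O(\delta_n^2)
\end{equation}
uniformly on $\mathcal K$, and
\begin{equation}
\label{eq:sa2}
\big\|F_n-1/S_{\dot\mu}-r_n/\check S_{\dot\mu}\big\|_{\lf^2(|\mu|)}=O(\delta_n).
\end{equation}
\end{thm}

On the arc itself we prove only the mean asymptotics \eqref{eq:sa2}, and not pointwise formulae as in \cite[Thm.~3]{BY10}. Nor do we treat interpolation points that approach the arc.

\section{Proof of Theorem~\ref{thm:scheme} and Szeg\H{o} Functions}
\label{sec:prelim}

Below, $C$ denotes positive constants that do not depend on $n$, $\|\cdot\|_\Gamma$ is the uniform norm on $\Gamma$, and ``holomorphic on a closed set'' means in a neighborhood of that set.

\subsection{Parameterization and Cauchy Integrals}

Put $\chi:=\map\circ\Xi\circ J$ just outside the unit circle and extend it by $\chi(1/u)=1/\chi(u)$. Since $\map^+\map^-=1$, this gives a conformal map of an annulus $\{|\log|u||<3y_0\}$ onto a neighborhood of $\Gamma$, with $\chi(1)=1$. We use $u=\chi^{-1}(\zeta)$ as a coordinate there and write $u=e^{i\vartheta}$ on $\Gamma$. Set
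\[
\Gamma_y:=\{\log|u|=y\}, \qquad A_y:=\{|\log|u||\leq y\}, \qquad F^*(\chi(u)):=\overline{F(\chi(\bar u))}.
\]
The reflection $F\mapsto F^*$ preserves holomorphy, and $F^*$ is the complex conjugate of $\check F$ on $\Gamma$. We denote by $\hf^p$ the Hardy space of functions holomorphic in $\Omega$ whose $\lf^p(\Gamma_y)$-norms are bounded as $y\downarrow0$, and by $\hf^p_0$ the subspace of functions vanishing at infinity.

For $\theta\in\lf^1(\Gamma)$, let $\op\theta$ and $-\oq\theta$ be the restrictions of $\frac1{2\pi i}\int_\Gamma\frac{\theta(\tau)d\tau}{\tau-\zeta}$ to the interior and the exterior of $\Gamma$. Thus $\theta=\op\theta+\oq\theta$ almost everywhere on $\Gamma$. The kernel
\begin{equation}
\label{eq:kernel}
\frac{\chi'(s)}{\chi(u)-\chi(s)}-\frac1{u-s}
\end{equation}
is holomorphic in both variables, so estimates for circles carry over to the curves $\Gamma_y$. In particular, for distinct $y,y'\in[-y_0,y_0]$, the Cauchy integral $K$ of $\theta\in\lf^2(\Gamma_y)$ satisfies
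\begin{equation}
\label{eq:cauchy}
\|K\|_{\lf^2(\Gamma_{y'})}+|y-y'|^{1/2}\max_{\Gamma_{y'}}|K|\leq C\|\theta\|_{\lf^2(\Gamma_y)}.
\end{equation}
For $\zeta=\map(z)\in\Omega$ put $k_\zeta(\tau):=1/(\zeta\tau-1)$. A direct computation and Cauchy's formula give, for $\Psi\in\hf^1$,
\begin{equation}
\label{eq:k}
\begin{gathered}
\kappa_\zeta(\tau):=\frac{\sr(z)}{z-J(\tau)}=\big(1+k_\zeta+\check k_\zeta\big)(\tau), \qquad \int\Psi d\omega=\Psi(\infty), \\
\int\Psi\check k_\zeta d\omega=\Psi(\zeta)-\Psi(\infty), \qquad \int\Psi\kappa_\zeta d\omega=\Psi(\zeta).
\end{gathered}
\end{equation}

\subsection{The Functions $r_n$}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Let $1<\rho<e^{y_0}$ and $s_j:=\rho e^{\pi ij/n}$. The function
\[
R(u,s):=\frac{\chi(u)-\chi(s)}{1-\chi(u)\chi(s)}\cdot\frac{1-us}{u-s}
\]
is holomorphic and zero-free on a product of two annuli, and $R(u,1)=R(1,s)=1$. Hence it has a single-valued logarithm vanishing at $(1,1)$. As $R(u,1/s)=1/R(u,s)$, the Laurent series of $\log R$ in $s$ has no constant term. Only the powers $s^{2nl}$, $l\neq0$, contribute to $\ell_n:=\sum_j\log R(\cdot,s_j)$, and so $\ell_n\to0$ uniformly on $A_{y_0}$. Now
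\[
r_n=e^{\ell_n}\prod_j\frac{u-s_j}{1-s_ju},
\]
and the product is unimodular on $\Gamma$ because $\{s_j\}$ is conjugate-symmetric. Thus $\log|r_n|$ is the restriction to $\Gamma$ of $(\ell_n+\check\ell_n^{\,*})/2$. This function is bounded on $A_{y_0}$ and changes sign under $\zeta\mapsto1/\zeta$. Its quotient by $\sr=(\zeta-1/\zeta)/2$ is therefore even, holomorphic, and bounded uniformly in $n$.
\end{proof}

Given $\{v_n\}\in\vp(\Delta)$, we decrease $y_0$ so that the zeros of $r_n$ in $\Omega$ lie outside $\Gamma_{2y_0}$. The Green function of $\Omega$ with pole at any of these zeros is at least $y/C$ on $\Gamma_y$. By the maximum principle there is $c_0>0$ such that
\begin{equation}
\label{eq:decay}
|r_n|\leq Ce^{-c_0ny} \quad \text{on and outside } \Gamma_y, \quad 0\leq y\leq y_0.
\end{equation}
Further, $|r_n|$ extends from $\Gamma$ to the holomorphic function $\varrho_n:=(r_n/r_n^*)^{1/2}$ on $A_{y_0}$. Its logarithm is $O(1)$ on $\Gamma$. It is $O(n)$ on $A_{y_0}$, since each of the $2n$ factors of $r_n$ contributes a bounded term. By the three circles theorem,
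\begin{equation}
\label{eq:eta}
\varrho_n=O(1) \quad \text{on} \quad A_{2\eta}
\end{equation}
with $\eta=1/\log n$. For a regular scheme, \eqref{eq:eta} holds by definition with a small \emph{fixed} $\eta>0$.

\subsection{Szeg\H{o} Functions}

\begin{lem}
\label{lem:szego}
Let $d\mu=h\,d\sigma$ be a Szeg\H{o} measure, where $\sigma$ is positive and $h^{\pm1}$ are bounded. Then:
\begin{itemize}
\item[(i)] $S_{\dot\mu}=S_hS_{\dot\sigma}$, and $\dot\mu=G_{\dot\mu}S_{\dot\mu}\check S_{\dot\mu}$ almost everywhere on $\Gamma$;
\item[(ii)] $S_{\dot\sigma}$ is an outer function in $\hf^2$, $|S_{\dot\sigma}|^2\asymp|\dot\sigma|$ on $\Gamma$, and $|S_{\dot\sigma}^*|\asymp|S_{\dot\sigma}|$ in $A_{y_0}\cap\Omega$;
\item[(iii)] $S_h^{\pm1}\in\hf^2$, and hence $S_{\dot\mu}\in\hf^1$;
\item[(iv)] $\epsilon_N(\mu)\to0$, and $\max_{A_{y_0}}|p|\leq C^{N+1}\|p\|_{\lf^2(\sigma)}$ for $p\in\PP_N$.
\end{itemize}
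\end{lem}
\begin{proof}
By \eqref{eq:k}, $S_{\dot\mu}=e^{\oq\theta}$. For even $\theta$ we have $(\op\theta)(\zeta)=(\oq\theta)(1/\zeta)+\int\theta d\omega$, which gives (i). By \eqref{eq:kernel}, $e^{\oq\theta}$ differs from
\begin{equation}
\label{eq:flat}
\exp\left\{\frac1{4\pi}\int_{-\pi}^\pi\frac{u+e^{i\vartheta}}{u-e^{i\vartheta}}\,\theta\big(\chi(e^{i\vartheta})\big)d\vartheta\right\}
\end{equation}
by a factor that is holomorphic and zero-free on $A_{y_0}$. If $\theta$ is real and even, \eqref{eq:flat} is the conjugate-symmetric outer function with squared modulus $e^\theta$. If $\theta$ is smooth, \eqref{eq:flat} is bounded above and away from zero. As the argument of $\dot\sigma$ is real analytic, (ii) follows.

Next, $\log h$ is the sum of a bounded real function, a smooth function, and $ia_1$ with $\sup|a_1|<\pi/2$. For $\theta=\pm ia_1$, the square of \eqref{eq:flat} has argument bounded by $\sup|a_1|$. Its modulus is then majorized by a multiple of its real part, so it lies in $\hf^1$. This proves (iii).

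By the theorems of Szeg\H{o}-Kolmogorov-Krein and Beurling \cite{Hof62}, transferred to $\Omega$ by a conformal map, the closure of $\bigcup_N\PP_N$ in $\lf^2(\sigma)$ is $S_{\dot\sigma}^{-1}\hf^2\oplus\lf^2(\sigma_s)$. It contains $1/S_{\dot\mu}$ by (iii). Finally, the $\hf^2$-norm of $pS_{\dot\sigma}$ is at most $C\|p\|_{\lf^2(\sigma)}$. This bounds $p$ on a large circle, and Cauchy's estimates for the coefficients complete the proof of (iv).
\end{proof}

\begin{lem}
\label{lem:kernel}
Let $b^{\pm1}$ be bounded on $\Delta$ and $b\,d\omega$ be locally sectorial. If $\Psi\in\hf^2$ and $\int\Psi\zeta^jb\,d\omega=0$ for all $j\geq1$, then $\Psi=\Psi(\infty)/S_b$.
\end{lem}
\begin{proof}
By density, $\int\Psi\check Qb\,d\omega=0$ for all $Q\in\hf^2_0$. The proof of Lemma~\ref{lem:szego}(iii) gives $S_b^{\pm1}\in\hf^2$, so we may take $Q=k_\zeta/S_b$. Then $\int\Psi S_b\check k_\zeta d\omega=0$, and $\Psi S_b\in\hf^1$ is constant by \eqref{eq:k}.
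\end{proof}

We also note that, for locally sectorial $\mu$, there is a polynomial $m$ in $z$ such that
\begin{equation}
\label{eq:m}
\re(m\,d\mu)\geq d|\mu|.
\end{equation}
It suffices to approximate a large multiple of $e^{-ia_0}$ uniformly on $\Delta$.

\section{Stability of the Orthogonality Relations}
\label{sec:stab}

In this section and the next, the assumptions of Theorem~\ref{thm:pade} are in force. In case (a) we put $\sigma:=|\mu|$ and $h:=d\mu/d\sigma$. We write $\|\cdot\|$ for the norm of $\lf^2(\sigma)$ on $\Gamma$, which is equivalent to that of $\lf^2(|\mu|)$.

\subsection{The Spaces $X_n$}

Set
\[
\langle F,K\rangle:=\int F\check Kd\mu, \qquad K^\sharp:=K+r_n\check K,
\]
and call $F$ \emph{symmetric} if $F=r_n\check F$ on $\Gamma$. Every $K^\sharp$ is symmetric. Since the lift of $\mu$ is invariant under $\zeta\mapsto1/\zeta$, we have $\langle F,K\rangle=\langle K,F\rangle$ and
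\begin{equation}
\label{eq:sharp}
\langle F,K^\sharp\rangle=2\langle F,K\rangle \quad \text{for symmetric } F.
\end{equation}
Let $X_n:=\{q(J)/E_n:\deg(q)\leq n\}$. This is exactly the space of symmetric functions holomorphic on $\overline\Omega$. Indeed, for such an $F$ the function $FE_n=\check F\check E_n$ is even and holomorphic in $\C\setminus\{0\}$, with poles of order at most $n$ at $0$ and $\infty$. Polynomials of degree less than $n$ correspond to $X_n^0:=\{F\in X_n:F(\infty)=0\}$. Thus \eqref{eq:ortho} says that $\langle q_n/E_n,H\rangle=0$ for all $H\in X_n^0$.

\begin{lem}
\label{lem:correct}
Let $n$ be large. If $H$ is symmetric and holomorphic on $\Gamma$, there is $\widetilde H\in X_n^0$ with $\|H-\widetilde H\|_\Gamma\leq C\|\op H\|_\Gamma$.
\end{lem}
\begin{proof}
Put $K:=\op H$ and
\[
\widetilde H:=H-K^\sharp+\frac{r_n(\infty)K(0)}{1+r_n(\infty)}(1+r_n).
\]
This function is symmetric. Since $H-K^\sharp=\oq H-r_n\check K$, it is holomorphic on $\overline\Omega$ and vanishes at infinity. The estimate holds because $r_n(\infty)\to0$ and $|K(0)|\leq\|K\|_\Gamma$.
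\end{proof}

\subsection{The Inf-Sup Inequality}

\begin{prop}
\label{pr:stab}
For all large $n$ and all $F\in X_n^0$,
\[
\|F\|\leq C\sup\left\{|\langle F,H\rangle|:~H\in X_n^0,~\|H\|\leq1\right\}.
\]
\end{prop}
\begin{proof}
Suppose not. Along a subsequence there are then $Y_n\in X_n^0$ with $\|Y_n\|=1$ for which the supremum tends to zero. By Lemma~\ref{lem:correct}, for symmetric functions $H_n$ holomorphic on $\Gamma$,
\begin{equation}
\label{eq:null}
\|H_n\|=O(1) \quad \text{and} \quad \|\op H_n\|_\Gamma\to0 \quad \text{imply} \quad \langle Y_n,H_n\rangle\to0.
\end{equation}
The functions $\Psi_n:=Y_nS_{\dot\sigma}$ are bounded in $\hf^2_0$.

Let $\eta$ be as in \eqref{eq:eta}, so that it is fixed in case (a) and equals $1/\log n$ in case (b). Let $p\in\PP_{\sqrt n}$ be the best approximant to $1/S_{\dot\sigma}$. In both cases
\begin{equation}
\label{eq:p}
\|p-1/S_{\dot\sigma}\|=o(\sqrt\eta).
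\end{equation}
For $Q$ holomorphic on $A_\eta$, let $\|Q\|_\eta$ be its norm in $\lf^2(\Gamma_\eta\cup\Gamma_{-\eta})$. By \eqref{eq:cauchy}, $\|Q\|_{\lf^2(\Gamma)}+\sqrt\eta\,\|Q\|_\Gamma\leq C\|Q\|_\eta$. Therefore, uniformly in $Q$,
\begin{equation}
\label{eq:slow}
\|pQ-Q/S_{\dot\sigma}\|=o(1)\|Q\|_\eta, \quad \|pQ\|\leq C\|Q\|_\eta, \quad \|\op(r_n\check p\check Q)\|_\Gamma=o(1)\|Q\|_\eta.
\end{equation}
For the last estimate, move the contour to $\Gamma_\eta$. Then \eqref{eq:cauchy}, \eqref{eq:decay}, and Lemma~\ref{lem:szego}(iv) give the bound $\eta^{-1/2}C^{\sqrt n}e^{-c_0n\eta}\|Q\|_\eta$.

Apply \eqref{eq:null} to $(pQ_n)^\sharp$. In view of \eqref{eq:sharp}, \eqref{eq:slow}, and Lemma~\ref{lem:szego}(i), we get
\begin{equation}
\label{eq:weak}
\int\Psi_n\check Q_nh\,d\omega\to0 \quad \text{whenever} \quad Q_n\in\hf^2_0 \quad \text{and} \quad \|Q_n\|_\eta=O(1).
\end{equation}

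\emph{Step 1: $\|\Psi_n\|_{\lf^2(\Gamma_{2\eta})}\to0$.} In case (a), take $Q_n=\zeta^{-j}$ in \eqref{eq:weak}. Lemma~\ref{lem:kernel} shows that every weak limit point of $\{\Psi_n\}$ is zero. Hence $\Psi_n\to0$ uniformly on the fixed curve $\Gamma_{2\eta}$.

In case (b), consider the Toeplitz operator $\ot_hQ:=\oq(hQ)$ on $\hf^2_0$. It is Fredholm of index zero, because $h$ has a continuous logarithm on $\Gamma$ (see \cite{BS06} and \eqref{eq:kernel}). It is injective by Lemma~\ref{lem:kernel}, and therefore invertible. Put
\[
K_n:=\int_{\Gamma_{2\eta}}\overline{\Psi_n(\zeta)}\,k_\zeta\,|d\zeta|\in\hf^2_0.
\]
This is a Cauchy integral over $\Gamma_{-2\eta}$, so $\|K_n\|_\eta=O(1)$ by \eqref{eq:cauchy}. Let $h_1$ be a polynomial in $z$ so close to $h$ on $\Delta$ that it has no zeros there and $\|\ot_{h_1}^{-1}\|\leq2\|\ot_h^{-1}\|$. Set $Q_n:=\ot_{h_1}^{-1}K_n$. Then $h_1Q_n-K_n=\op(h_1Q_n)$ is a polynomial in $\zeta$ of bounded degree with bounded coefficients. As $\eta\to0$, it follows that $\|Q_n\|_\eta=O(1)$. By \eqref{eq:k} and \eqref{eq:weak},
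\[
\|\Psi_n\|^2_{\lf^2(\Gamma_{2\eta})}=\int\Psi_n\check K_nd\omega=\int\Psi_n\check Q_nh_1d\omega\leq o(1)+C\|h-h_1\|_\Gamma,
\]
where $C$ does not depend on $h_1$. This completes Step 1.

\emph{Step 2: testing against the reflection.} Let $H_n:=m\varrho_nY_n^*$ with $m$ from \eqref{eq:m}. This function is holomorphic on $A_{y_0}$. On $\Gamma$ we have $\check H_n=m\overline{Y_n}/|r_n|$ and $H_n=r_n\check H_n$. Hence $H_n$ is symmetric, $\|H_n\|=O(1)$, and
\begin{equation}
\label{eq:coercive}
\re\langle Y_n,H_n\rangle=\re\int\frac{|Y_n|^2}{|r_n|}m\,d\mu\geq1/C.
\end{equation}
By \eqref{eq:p}, the $\hf^2$-norm of $pS_{\dot\sigma}-1$ is $o(\sqrt\eta)$. Thus $pS_{\dot\sigma}\to1$ uniformly on and outside $\Gamma_\eta$, and $p$ has no zeros there. By \eqref{eq:eta} and Lemma~\ref{lem:szego}(ii),
\[
|H_n/p|\leq C|Y_n^*S_{\dot\sigma}|\leq C|\Psi_n^*| \quad \text{on} \quad \Gamma_{2\eta}.
\]
Let now $Q_n$ be the Cauchy integral of $H_n/p$ over $\Gamma_{2\eta}$, considered inside this curve. Then $\|Q_n\|_\eta\to0$ by \eqref{eq:cauchy} and Step 1. The function $H_n/p-Q_n$ continues holomorphically to the exterior of $\Gamma_\eta$ and vanishes at infinity, whence $\op(H_n-pQ_n)=0$. By \eqref{eq:slow}, the functions $H_n-(pQ_n)^\sharp$ satisfy the hypotheses of \eqref{eq:null}, while $\|(pQ_n)^\sharp\|\to0$. It follows that $\langle Y_n,H_n\rangle\to0$, which contradicts \eqref{eq:coercive}.
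\end{proof}

\section{Proof of Theorems~\ref{thm:pade} and \ref{thm:sa}}
\label{sec:asymp}

Write $S:=S_{\dot\mu}$, $G:=G_{\dot\mu}$, and $M_n:=(1/S)^\sharp$. Fix $y\in(0,y_0)$ such that $\map(\mathcal K)$ lies outside $\Gamma_{2y}$, and let $c>0$ be small. By Lemma~\ref{lem:szego}(ii) and (iii), the best approximant to $1/S$ from $\PP_{cn}$ equals $1+O(\delta_n)$ at infinity. Adding a constant, we get $p\in\PP_{cn}$ with
\[
p(\infty)=1 \quad \text{and} \quad \|p-1/S\|=O(\delta_n).
\]
By \eqref{eq:decay} and Lemma~\ref{lem:szego}(iv), $c$ can be chosen so that
\begin{equation}
\label{eq:small}
|r_n|(1+|\check p|)=O(e^{-2cn})=O(\delta_n^2) \quad \text{on} \quad \Gamma_y.
\end{equation}
For $K$ holomorphic on $\overline\Omega$, Lemma~\ref{lem:szego} and \eqref{eq:k} give
\begin{equation}
\label{eq:repr}
\langle K,1/S\rangle=G\int KSd\omega=GK(\infty).
\end{equation}

\subsection{Asymptotics on $\Delta$, Formula \eqref{eq:sa2}}

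Proposition~\ref{pr:stab} shows that \eqref{eq:ortho} has no non-zero solution of degree less than $n$ when $n$ is large. So $q_n$ can be taken monic of degree $n$, and then $F_n(\infty)=1$.

Apply Lemma~\ref{lem:correct} to $(p-1)^\sharp$, use \eqref{eq:small}, and add $(1+r_n)/(1+r_n(\infty))$. This produces $\widetilde M_n\in X_n$ with $\widetilde M_n(\infty)=1$ and $\|\widetilde M_n-p^\sharp\|_\Gamma=O(\delta_n^2)$. In particular, $\|\widetilde M_n-M_n\|=O(\delta_n)$. For $H\in X_n^0$ we have $\langle F_n,H\rangle=0$, and also $\langle M_n,H\rangle=0$ by \eqref{eq:sharp} and \eqref{eq:repr}. Thus
\[
\langle F_n-\widetilde M_n,H\rangle=\langle M_n-\widetilde M_n,H\rangle=O(\delta_n)\|H\|.
\]
Since $F_n-\widetilde M_n\in X_n^0$, Proposition~\ref{pr:stab} yields \eqref{eq:sa2}.

\subsection{Asymptotics away from $\Delta$, Formula \eqref{eq:sa1}}

Let $\zeta\in\map(\mathcal K)$. In the integrals defining $\Lambda_n(\zeta^{\pm1})$, write $1/\check S=\check p+(1/\check S-\check p)$. The first part is $O(\delta_n^2)$, as one sees by moving the contour to $\Gamma_y$. The second is at most $C\|S_h\|_{\lf^2(\Gamma)}\|p-1/S\|$ by the Cauchy-Schwarz inequality. Hence $\Lambda_n(\zeta^{\pm1})=O(\delta_n)$.

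By Lemma~\ref{lem:correct} and \eqref{eq:small}, $(k_\zeta p)^\sharp$ lies within $O(\delta_n^2)$ of $X_n^0$, so $\langle F_n,k_\zeta p\rangle=O(\delta_n^2)$. By \eqref{eq:repr} and \eqref{eq:small}, we also have $\langle M_n,k_\zeta p\rangle=G\int r_nS\check k_\zeta\check p\,d\omega=O(\delta_n^2)$. Therefore
\[
\langle F_n-M_n,k_\zeta/S\rangle=\langle F_n-M_n,k_\zeta(1/S-p)\rangle+O(\delta_n^2)=O(\delta_n^2).
\]
By \eqref{eq:k}, the left-hand side equals $G\left[(F_nS)(\zeta)-1+\Lambda_n(\zeta)\right]$. This proves \eqref{eq:sa1}, and with it Theorem~\ref{thm:sa}.

\subsection{The Error of Approximation, Formula \eqref{eq:main2}}

Formula \eqref{eq:error} reads
\[
(f_\mu-\Pi_n)(z)\sr(z)=\frac{r_n(\zeta)}{F_n^2(\zeta)}\langle F_n,\kappa_\zeta F_n\rangle.
\]
As $\kappa_\zeta$ is even, $\kappa_\zeta M_n=(\kappa_\zeta/S)^\sharp$. Put $x:=(F_nS)(\zeta)$. Using \eqref{eq:sa2}, \eqref{eq:sharp}, and \eqref{eq:k}, we get
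\begin{align*}
\langle F_n,\kappa_\zeta F_n\rangle&=2\langle F_n,\kappa_\zeta M_n\rangle-\langle M_n,\kappa_\zeta M_n\rangle+O(\delta_n^2)\\
&=2G\left[2x-1+\Lambda_n(\zeta)-\Lambda_n(1/\zeta)\right]+O(\delta_n^2).
\end{align*}
Since $x=1+O(\delta_n)$, we have $(2x-1)/x^2=1+O(\delta_n^2)$, and \eqref{eq:main2} follows. It implies \eqref{eq:main} because $\delta_n\to0$. \qed

\section{Jacobi-Type Weights and Proof of Theorem~\ref{thm:jacobi}}
\label{sec:jacobi}

\subsection{Continuous Densities}

Let $d\sigma=\prod_j|t-t_j|^{\alpha_j}|dt|$ and let $\psi$ map $\Omega$ conformally onto the unit disk. It extends univalently across $\Gamma$. Recall that $|dt|=\pi|t^2-1|^{1/2}d|\omega|$. Comparison with \eqref{eq:flat} gives
\begin{equation}
\label{eq:sjac}
S_{\dot\sigma}=g\prod_l\big(1-\psi/\psi(\tau_l)\big)^{\beta_l}, \quad \beta_l>-1/2,
\end{equation}
where $\tau_l\in\Gamma$ are the points lying over $\pm1$ and the $t_j$, and $g$ is holomorphic and zero-free on $\overline\Omega$.

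Take a smooth function $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\Theta_\beta(v):=v^{\beta+1}\int_0^\infty x^\beta\phi(x)e^{-xv}dx\Big/\int_0^\infty x^\beta e^{-x}dx, \quad \re v>0.
\]
Replacing $\phi$ by $1-\phi$ gives $1-\Theta_\beta(v)$. Integrating by parts at least $\beta+2$ times, we find that $|1-\Theta_\beta(v)|\leq C/(1+|v|)$. Moreover, $v^{-\beta}\Theta_\beta(v)$ is entire of exponential type. Hence the functions
\[
Z_N:=\prod_l\Theta_{\beta_l}\big(N(1-\psi/\psi(\tau_l))\big)
\]
are uniformly bounded on $\Gamma$, $\|Z_N-1\|_{\lf^2(\Gamma)}=O(N^{-1/2})$, and $Z_N/S_{\dot\sigma}$ is holomorphic and bounded by $C^N$ in a fixed neighborhood of $\overline\Omega$. By the Bernstein-Walsh theorem, a function with the last property lies within $O(e^{-N})$ of $\PP_{C'N}$ on $\overline\Omega$, for a suitable constant $C'$. Thus $\epsilon_N^2(\sigma)=O(1/N)$, and case (b) of Theorem~\ref{thm:pade} gives \eqref{eq:main}.

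\subsection{Smooth Densities}

Let $\mathrm{Lip}(s,q)$ be the class of functions on $\Gamma$ whose $\lf^q$-modulus of continuity in $\vartheta$ is $O(\delta^s)$. In both cases of the theorem, $\log h$ is H\"older continuous and belongs to $\mathrm{Lip}(s,2)$. This is clear for $h\in\cf^{0,s}$. If $h\in\sof_p^{1-1/p}$, then $\log h\circ\Xi$ is the trace on $[-1,1]$ of a function of class $\sof^1_p$ in the plane, which is H\"older continuous \cite{Gr85}. Its composition with $J$ is of class $\sof^1_p$ in $\{1<|u|<2\}$, because $|J'|^p\leq C|J'|^2$ there. The trace of the composition on the unit circle lies in $\sof_p^{1-1/p}\subset\mathrm{Lip}(1-1/p,2)$.

By \eqref{eq:kernel}, $\oq\log h$ is bounded and lies in $\mathrm{Lip}(s,2)$, and the same is then true of $S_h^{\pm1}$. Jackson's theorem provides a polynomial $p$ in $\psi$ of degree at most $N$ with $\|p-1/S_h\|_{\lf^2(\Gamma)}=O(N^{-s})$. Using $pZ_N/S_{\dot\sigma}$ as above, we obtain
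\begin{equation}
\label{eq:epsjac}
\epsilon_N^2(\mu)=O\left(N^{-2s}+N^{-1}\right).
\end{equation}
Further, $S_{\dot\sigma}/\check S_{\dot\sigma}$ is piecewise smooth on $\Gamma$ by \eqref{eq:sjac}, since $\tau_l$ and $1/\tau_l$ carry the same exponent. Hence $S/\check S\in\mathrm{Lip}(s,1)$. There is thus a Laurent polynomial $L$ in $u$ of degree at most $N$ with $\|S/\check S-L\|_{\lf^1(\Gamma)}=O(N^{-s})$, and $|L|\leq C^N$ on $A_{y_0}$. Take $N$ to be a small multiple of $n$ and move the integral of $r_nL$ to $\Gamma_y$. This gives $\Lambda_n(\map^{\pm1})=O(n^{-s})$ on $\mathcal K$. The stated rate now follows from \eqref{eq:main2} and \eqref{eq:epsjac}. The same estimates show that the right-hand side of \eqref{eq:sa1} is $1+O(n^{-s})$.

\subsection{Optimality}

Let $\Delta=[-1,1]$ and $v_n\equiv1$. For $d\mu=dt$, the value of $(f_\mu-\Pi_n)\sr/r_n$ at infinity is
\[
4^n\int_{-1}^1q_n^2dt=\frac{2\cdot16^n}{2n+1}\binom{2n}{n}^{-2}=\pi\left(1-\frac1{4n}+O(n^{-2})\right).
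\]
For $s<1$, take $d\mu=e^\theta d\omega$ with $\theta(t)=(1-t^2)\sum_jN_j^{-s}T_{N_j}(t)$, where the even integers $N_j\geq4$ grow very fast and $\sum_jN_j^{-s}\leq1$. The derivative of $(1-t^2)T_N(t)$ is $O(N)$, so $\theta\in\cf^{0,s}$. Here
\[
S/\check S=\prod_j\exp\left\{-iN_j^{-s}\sin^2\vartheta\,\sin N_j\vartheta\right\}.
\]
The product $c_j$ of the first $j-1$ factors is analytic, does not depend on $N_j$, and satisfies $\re c_j\geq\cos1$. Expand the $j$-th factor to first order. If the growth of $N_j$ is fast enough, we get for $n=N_j/2$ that
\[
\Lambda_n(0)=\int\zeta^{-N_j}\frac{S}{\check S}\,d\omega=-\frac12N_j^{-s}\left(\int c_j\sin^2\vartheta\,d\omega+o(1)\right).
\]
By \eqref{eq:main2} and \eqref{eq:epsjac}, the error term at infinity has exact order $n^{-s}$ for these $n$. The Sobolev case follows, since $\cf^{0,s'}\subset\sof_p^{1-1/p}$ for every $s'>1-1/p$. \qed

\section{Spurious Poles and Proof of Theorem~\ref{thm:poles}}
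\label{sec:poles}

In this section $\Delta=[-1,1]$, $\zeta=e^{i\vartheta}$, and $t=\cos\vartheta$. For a large integer $k$ and $\lambda$ in a bounded subset of $\C$, put
\[
n:=4^k, \qquad v_{k,\lambda}:=\left(1+2^{-k}\lambda T_k\right)^{2^k}.
\]
(Constant factors in $v_n$ are immaterial.) The Szeg\H{o} function of $v_{k,\lambda}$ is $(1+\xi\zeta^{-k})^{2^k}$, where $\xi$ is the small root of $2\xi/(1+\xi^2)=2^{-k}\lambda$, so that $2^k\xi\to\lambda/2$. It is bounded above and away from zero on $\Gamma$, and the zeros $e$ of $v_{k,\lambda}$ satisfy $|\map(e)|=|\xi|^{-1/k}\geq3/2$. Hence these polynomials, completed by $v_n\equiv1$ for the remaining indices, form a scheme in $\vp(\Delta)$. This remains true if each is multiplied by a factor $t-z_0$ with $|z_0|\geq3/2$.

For a complex function $a\in\cf_c^\infty(1,2)$, let $b(x):=a(x)+\overline{a(-x)}$ and
\[
B_k:=b(k\vartheta)\zeta^{-2n}+b(-k\vartheta)\zeta^{2n}, \quad |\vartheta|\leq\pi.
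\]
This is a real even function, supported in $\{1/k<|\vartheta|<2/k\}$, and $|B_k|\leq2\max|a|$. We show that adding $B_k$ to a smooth weight can make the orthogonality relations degenerate.

\subsection{A Limiting Hankel Operator}

For $\beta\in\cf_c^\infty(\mathbb R)$, let $\hat\beta(y):=\frac1{2\pi}\int\beta(x)e^{-ixy}dx$. Denote by $\oh[\beta]$ the Hilbert-Schmidt operator on $\lf^2(0,\infty)$ with kernel $\hat\beta(y+y')$. We use the regularized determinant $\det_2(I+\cdot)$. It is holomorphic on the Hilbert-Schmidt class and vanishes exactly when $-1$ is an eigenvalue \cite{Sim05}.

\begin{lem}
\label{lem:hankel}
There is $a\in\cf_c^\infty(1,2)$ with $|a|\leq1/4$ such that the entire function $d(\lambda):=\det_2\big(I+\oh[be^{-i\lambda\sin x}]\big)$ has an isolated zero $\lambda_*$.
\end{lem}
\begin{proof}
Take a non-zero $\phi\geq0$ in $\cf_c^\infty(1,2)$. For $g\in\cf_c^\infty(1,2)$ we have $\oh[\phi]\hat g=\hat g_1$ with
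\[
g_1(x)=\frac{\phi(x)}{2\pi i}\int\frac{g(x')dx'}{x+x'}.
\]
The kernel $\sqrt{\phi(x)\phi(x')}/(x+x')$ defines a non-zero compact self-adjoint operator, so $\oh[\phi]$ has a non-zero eigenvalue. Let $\phi_0$ be a complex multiple of $\phi$ for which this eigenvalue becomes $-1$. The function $d_0(\lambda):=\det_2(I+\oh[\phi_0e^{-i\lambda\sin x}])$ vanishes at $0$. It tends to $1$ as $\lambda\to-i\infty$, because $\sin x>0$ on $[1,2]$.

Now take $a:=\phi_0e^{-L\sin x}$. Then
\[
b(x)e^{-i(iL+\lambda)\sin x}=\left(\phi_0(x)+\overline{\phi_0(-x)}e^{-2L|\sin x|}\right)e^{-i\lambda\sin x}.
\]
As $L\to+\infty$, we have $a\to0$ uniformly and $d(iL+\lambda)\to d_0(\lambda)$ locally uniformly. Hurwitz's theorem completes the proof.
\end{proof}

\subsection{Degenerate Indices}

Fix $a$ and $\lambda_*$ as in Lemma~\ref{lem:hankel}.

\begin{lem}
\label{lem:degenerate}
Let $W$ be positive and infinitely smooth on $[-1,1]$, with $W(1)=1$. For every large $k$ there is $\lambda_0$, $|\lambda_0-\lambda_*|<1$, such that the bilinear form $\int q\tilde q\,(W+B_k)d\omega/v_{k,\lambda_0}$ is degenerate on polynomials of degree less than $n$.
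\end{lem}
\begin{proof}
All estimates below are uniform for $|\lambda-\lambda_*|\leq1$. Write $v:=v_{k,\lambda}$. Let $U$ be the partial sum of degree $n/4$ of the Chebyshev series of $1/W$. Then $U-1/W=O(n^{-\infty})$ together with all derivatives, and $V:=Uv$ has degree at most $n/2$. We have $V=E\check E$, where $E:=\sqrt{G_V}S_V\in\PP_{n/2}$ is holomorphic in $\lambda$ and has no zeros in $|\zeta|\geq1$. By the residue theorem, the Bernstein-Szeg\H{o} polynomials
\[
e_j:=\big(\zeta^jE+\zeta^{-j}\check E\big)/\sqrt2, \quad j\geq n/2,
\]
have degree $j$ in $t$, are orthogonal to lower degrees with respect to $d\omega/V$, and satisfy $\int e_j^2d\omega/V=1$.

Use the basis formed by the normalized Chebyshev polynomials of degree less than $n/2$ and by $e_{n-l}$, $1\leq l\leq n/2$. We have $W/v=1/V+O(n^{-\infty})$. The $\vartheta$-derivatives of order $j$ of $E$, $1/v$, and $b(k\vartheta)$ are $O(k^j)$, and $k=O(\log n)$. So the Fourier coefficients of index at least $n/2$ in modulus of products of these functions are $O(n^{-\infty})$. It follows that the matrix of the form is
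\[
\begin{pmatrix}\mathsf M&0\\0&I+\mathsf H\end{pmatrix}+O(n^{-\infty}), \qquad \mathsf H_{ll'}:=\int\zeta^{-l-l'}b(k\vartheta)\frac{UE}{\check E}\,d\omega,
\]
where $\mathsf M$ is the matrix of $\int q\tilde q\,Wd\omega/v$ on degrees less than $n/2$. Proposition~\ref{pr:stab}, applied with the index $n/2$, $\sigma=\omega$, $h=W$, and an arbitrary bounded sequence of parameters $\lambda$, gives $\|\mathsf M^{-1}\|=O(1)$. The form is thus degenerate exactly when the Schur complement $I+\mathsf H'$ of the first block is. Here $\mathsf H'=\mathsf H+O(n^{-\infty})$ is holomorphic in $\lambda$.

We have $k\mathsf H_{ll'}=\hat\beta_k((l+l')/k)$, where $\beta_k(x):=b(x)(UE/\check E)(e^{ix/k})$. Since $U(1)\to1$ and $S_U/\check S_U=1$ at $\zeta=1$, the functions $\beta_k$ converge to $be^{-i\lambda\sin x}$ with all derivatives. Identify $\mathsf H'$ with the integral operator whose kernel equals $k\mathsf H'_{ll'}$ on $(\frac{l-1}k,\frac lk]\times(\frac{l'-1}k,\frac{l'}k]$ and vanishes elsewhere. It converges to $\oh[be^{-i\lambda\sin x}]$ in the Hilbert-Schmidt norm. Thus $\det_2(I+\mathsf H')\to d(\lambda)$ uniformly, and Hurwitz's theorem applies.
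\end{proof}

\subsection{Construction of the Example}

We use the following continuity property for fixed $n$. Suppose that weights converge in $\lf^1(\omega)$ and that polynomials $v_n$ converge to one without zeros on $\Delta$. Then a subsequence of normalized denominators converges to a solution of the limiting relations \eqref{eq:ortho}. By \eqref{eq:error}, the corresponding approximants converge to the limiting approximant locally uniformly in $D$ off a finite set. By the maximum principle, a pole in a given open disk in $D$ therefore persists under small perturbations of the weight.

Let $W$, $k$, and $\lambda_0$ be as in Lemma~\ref{lem:degenerate}, with $W+B_k>0$. Let $f$ be the Cauchy transform of $(W+B_k)d\omega$ and $R$ its $n$-th approximant for $v_{k,\lambda_0}$. By the lemma, $R$ has a denominator $q$ of degree less than $n$. As $f$ is not rational, any given open disk in $D$ contains a point $z_0$ with $R(z_0)\neq f(z_0)$ and $R(z_0)\neq\infty$. Let $R_\lambda$ be the $n$-th approximant to $f$ for $(t-z_0)v_{k,\lambda}$. Using the denominator $(t-z_0)q$ in \eqref{eq:error}, we see that $R_{\lambda_0}=R$.

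The determinant of the form in Lemma~\ref{lem:degenerate}, taken in the monomial basis, is holomorphic in $|\lambda|<2^k$ and positive at $\lambda=0$. So the form is non-degenerate for $\lambda\neq\lambda_0$ close to $\lambda_0$. For such $\lambda$ a denominator of $R_\lambda$ cannot vanish at $z_0$, as its quotient by $t-z_0$ would be a null vector. Hence $R_\lambda(z_0)=f(z_0)\neq R(z_0)$. On the other hand, $R_\lambda\to R$ on a small circle around $z_0$ along some sequence $\lambda\to\lambda_0$. By the maximum principle, some $R_\lambda$ with $|\lambda-\lambda_*|<1$ has a pole in the given disk.

Enumerate the open disks in $\{|z|>2\}$ with rational centers and radii. Start with $W_0\equiv1$ and put $W_j:=W_{j-1}+B_{k_j}$, where $k_j\geq2k_{j-1}$ is large and $n_j:=4^{k_j}$. The supports of the $B_{k_j}$ are disjoint, so $|W_j-1|\leq1/2$. At the $j$-th step choose $v_{n_j}=(t-z_0)v_{k_j,\lambda}$ so that the approximant for $W_j$ has a pole in the $j$-th disk. Since $\|B_k\|_{\lf^1(\omega)}=O(1/k)$, all these poles persist for $W:=\lim W_j$ if $k_j$ grows fast enough. We take $v_n\equiv1$ for the other indices.

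It remains to estimate $\epsilon_N(\mu)$. The $\lf^2$-modulus of continuity of $W$ in $\vartheta$ is at most
\[
C\sum_jk_j^{-1/2}\min\{1,n_j\delta\}=O\big(|\log\delta|^{-1/2}\big),
\]
as one sees by splitting the sum at $n_j=\delta^{-1/2}$. The same bound holds for $\log W$ and $\oq\log W$. It also holds for $1/S_{\dot\mu}=e^{-\oq\log W}$, because the exponent has bounded real part. Jackson's theorem gives $\epsilon_N^2(\mu)=O(1/\log N)$. \qed

\section{Adapted Schemes and Proof of Theorem~\ref{thm:adapted}}
\label{sec:adapted}

Write $d\mu=h\,d\sigma$ with $\sigma:=|\mu|$, and let $\|\cdot\|$ be the norm of $\lf^2(\sigma)$. The coordinate $x:=\Xi^{-1}(z)=J(u)$ turns $\sigma$ into a measure on $[-1,1]$ with almost everywhere positive density. Let $P_n(x)$ be its orthonormal polynomials and $R_n(x):=\int P_n(x')d\sigma(x')/(x-x')$. The theorems of Rakhmanov \cite{Ra83} and of M\'at\'e, Nevai, and Totik \cite{MNT87} state that
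\begin{equation}
\label{eq:mnt}
\frac{P_{n+1}}{P_n}\to u \quad \text{and} \quad \int gP_nP_{n+j}d\sigma\to\frac1{2\pi}\int_{-\pi}^\pi g(\cos\vartheta)\cos j\vartheta\,d\vartheta.
\end{equation}
The first limit holds locally uniformly in $|u|>1$, and the second for every bounded Borel function $g$ and every integer $j$. Consequently, $|P_n|^{1/n}\to|u|$ and $P_nR_n=\int P_n^2(x')d\sigma(x')/(x-x')\to(x^2-1)^{-1/2}$ locally uniformly off $[-1,1]$.

\subsection{The Interpolation Points}

Put $U_y:=J(A_y)$, a closed neighborhood of $\Delta$ in the $z$-plane. Let $v_n$ vanish at the $2n$ zeros of
\[
g_n(z):=1-e^{-ny_0}P_n^2\big(\Xi^{-1}(z)\big).
\]
These zeros approach $\partial U_{y_0/2}$. The finitely many initial indices for which this makes no sense are irrelevant. Fix any $y\in(0,y_0/2)$.

The function $\log(P_n/\map^n)$ is single-valued in $U_{y_0}\setminus\Delta$. Let $L_n(z)$ be its interior Cauchy integral over $\partial U_{y_0}$. Then $P_ne^{-L_n}$ continues to a zero-free holomorphic function in $\C\setminus\Delta$ with a pole of order $n$ at infinity. The function $\log(g_n/v_n)$ is holomorphic on $U_{y_0}$, and on the boundary it equals
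\[
2\log(P_n/\map^n)-\log(v_n/\map^{2n})+\mathrm{const}_n+o(1).
\]
The second term is holomorphic outside $U_{y_0}$, including at infinity. By Cauchy's formula, $\log(g_n/v_n)=2L_n+\mathrm{const}_n+o(1)$ on $U_y$. As $g_n\to1$ there, we obtain
\begin{equation}
\label{eq:vn}
1/v_n=C_nh_ne^{2L_n}, \qquad h_n\to1 \quad \text{uniformly on } U_y,
\end{equation}
with non-zero constants $C_n$.

Set $Y_n:=q_ne^{L_n}$ and $\mathcal X_n:=\{qe^{L_n}:\deg(q)<n\}$. Then \eqref{eq:ortho} becomes
\begin{equation}
\label{eq:ortho2}
\int Y_nHh_nd\mu=0, \quad H\in\mathcal X_n.
\end{equation}
The function $\Psi_n:=Y_n/P_n$ continues holomorphically to $\Omega$. We normalize $q_n$ by $\|\Psi_n\|_{\lf^2(\Gamma_y)}=1$.

\subsection{Test Functions}

Let $\op_y$ be the Cauchy projection of $\lf^2(\Gamma_y)$ onto the Hardy space $\mathcal B$ of the interior of $\Gamma_y$. By Liouville's theorem, an even function $H$, holomorphic inside $A_y$ with $\lf^2$ boundary values, lies in $\mathcal X_n$ if and only if $\op_y(H/P_n)=0$.

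Any $K$ holomorphic inside $A_y$ can be written as $K=K_0+K_1/u$ with the even holomorphic functions
\[
K_0:=\frac{uK-\check K/u}{u-1/u}, \qquad K_1:=\frac{\check K-K}{u-1/u}.
\]
Put $\ol_nK:=K_0P_n+K_1P_{n-1}$. By \eqref{eq:mnt}, $\ol_nK/P_n=K+o(1)K_1$ on $\Gamma_y$. Hence the operators $K\mapsto\op_y(\ol_nK/P_n)$ on $\mathcal B$ tend to the identity in norm. Also, $\|\ol_nK\|\leq C\|K\|_{\mathcal B}$. Subtracting a suitable $\ol_nK$ from an even function $H$ holomorphic on $A_y$, we find that for large $n$
\begin{equation}
\label{eq:dist}
\dist_{\lf^2(\sigma)}(H,\mathcal X_n)\leq C\|\op_y(H/P_n)\|_{\lf^2(\Gamma_y)}.
\end{equation}

Take $H=mY_n^*$, which equals $m\overline{Y_n}$ on $\Gamma$. Since $P_n^*=P_n$, the right-hand side of \eqref{eq:dist} is bounded. By \eqref{eq:m} and \eqref{eq:ortho2},
\[
\|Y_n\|^2\leq2\left|\int Y_nHh_nd\mu\right|\leq C\|Y_n\|,
\]
so that $\|Y_n\|=O(1)$.

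\subsection{Passage to the Limit}

For $x_0$ between $[-1,1]$ and the ellipse corresponding to $\Gamma_y$, Cauchy's formula on this ellipse gives
\[
(Y_nR_n)(x_0)=\int\frac{Y_nP_nd\sigma}{x_0-x}+\frac1{2\pi i}\oint\frac{Y_nR_n\,dx}{x-x_0}.
\]
Here $Y_nR_n=\Psi_nP_nR_n$, and $P_nR_n$ has a zero-free limit. Thus $\{\Psi_n\}$ is locally bounded between $\Gamma$ and $\Gamma_y$, and hence in $\Omega$. Let $\Psi$ be the limit of a subsequence. By the normalization, $\Psi\not\equiv0$.

Let $K$ be holomorphic on $A_y$ and let $g$ be a polynomial in $x$. For even holomorphic $H$ we have $\int HP_jd\sigma=\frac1{2\pi i}\oint HR_jdx$. Moreover, $K_0+uK_1=\check K$ and $dx/\sqrt{x^2-1}=du/u$. Therefore, along the subsequence,
\begin{equation}
\label{eq:limit}
\int Y_n\,g\,\ol_nK\,d\sigma\to\frac1{2\pi i}\int_{\Gamma_y}\Psi g\check K\,\frac{du}u.
\end{equation}
By \eqref{eq:mnt}, $\|g\,\ol_nK\|^2\to\frac1{2\pi}\int|gK|^2d\vartheta$ for every bounded even Borel function $g$. Taking $g=1$ and Laurent polynomials $K$, we see that the Laurent coefficients of $\Psi$ in $u$ are square summable. That is, $\Psi\in\hf^2$. We can now move the contour in \eqref{eq:limit} to $\Gamma$ and approximate $h$ in $\lf^2(d\vartheta)$ by polynomials $g$. This gives
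\[
\int Y_n\,\ol_nK\,h_nd\mu\to\frac1{2\pi}\int_\Gamma\Psi\check Kh\,d\vartheta.
\]
For $K=\zeta^{-j}$, $j\geq1$, we have $\op_yK=0$, so the distance from $\ol_nK$ to $\mathcal X_n$ tends to zero by \eqref{eq:dist}. The last limit then vanishes by \eqref{eq:ortho2}. Lemma~\ref{lem:kernel}, with $b\,d\omega=h\,d\vartheta/2\pi$, shows that $\Psi$ is a non-zero multiple of $1/S_b$.

Every limit point of $\{\Psi_n\}$ is thus zero-free in $\Omega$. For all large $n$, the functions $\Psi_n$ are therefore bounded away from zero on and outside $\Gamma_y$. In particular, $q_n$ has $n$ zeros inside $U_y$, and $f_\mu-\Pi_n$ is holomorphic outside $U_y$. By \eqref{eq:error} and \eqref{eq:vn},
\[
(f_\mu-\Pi_n)(z)=\frac1{(h_n\Psi_n^2P_n^2)(z)}\int\frac{Y_n^2h_nd\mu}{z-t}=O\big(e^{-ny}\big), \quad z\in\partial U_y.
\]
The maximum principle extends this bound to the exterior of $U_y$. Since $y$ is arbitrarily small and $v_n$ does not depend on it, Theorem~\ref{thm:adapted} follows. \qed

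\end{document}
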